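# A short proof of the representation theorem for partial functions with antidomain and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jackson and Mikulás finitely axiomatised the algebras of partial functions under composition, antidomain and range, with or without intersection. We give a direct proof that uses no earlier representation theorem. The points of the representation are labellings of the algebra, on which the algebra acts by shifts. The preimages required by the range operation are obtained by permuting labels. The same construction represents an $n$-element algebra on at most $n^n$ points, even when intersection is present.

## 1. The theorem

For partial functions on a set $X$, write $ab$ for "first $a$, then $b$", and $a\wedge b$ for intersection. We also use the following operations.

- The *antidomain* $a'$ is the identity on $X\setminus\operatorname{dom}a$. Thus the *domain* $a''$ is the identity on $\operatorname{dom}a$.
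- The *range* $R(a)$ is the identity on the image of $a$.
- The *preferential union* $a\sqcup b$ agrees with $a$ on $\operatorname{dom}a$ and with $b$ elsewhere.
- The *maximal iterate* $a^\uparrow$ sends $p$ to the last term of $p,a(p),a(a(p)),\dots$ if this sequence terminates, and is undefined at $p$ otherwise.

An algebra is *representable* if it is isomorphic to an algebra of partial functions with the operations so interpreted. The following laws hold in representable algebras, directly from the definitions. We write $0$ for the common value of the terms $a'a$, and $1$ for $0'$.

$$(ab)c=a(bc),\qquad a'a=b'b,\qquad 1a=a \tag{1}$$

$$ab'=(ab)'a \tag{2}$$

$$a'b=a'c\ \text{ and }\ a''b=a''c\ \Longrightarrow\ b=c \tag{3}$$

$$R(a)''=R(a),\qquad aR(a)=a \tag{4}$$

$$ab=ac\ \Longrightarrow\ R(a)b=R(a)c \tag{5}$$

$$a\wedge a=a,\quad a\wedge b=b\wedge a,\quad a(b\wedge c)=ab\wedge ac,\quad a\wedge b=(a\wedge b)''a \tag{6}$$

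$$a''(a\sqcup b)=a,\qquad a'(a\sqcup b)=a'b \tag{7}$$

$$a''a^\uparrow=aa^\uparrow,\qquad a'a^\uparrow=a',\qquad b''a=b''ab''\ \Longrightarrow\ b''a^\uparrow=b''a^\uparrow b'' \tag{8}$$

$$a^\uparrow a=0 \tag{9}$$

**Theorem.**

**(a)** *An algebra with composition, antidomain and range is representable if and only if it satisfies (1)–(5). These algebras form a quasivariety that is not a variety.*

**(b)** *An algebra with composition, intersection, antidomain and range is representable if and only if it satisfies (1)–(6). Equivalently, its reducts to {composition, intersection, antidomain} and to {composition, intersection, domain, range} are both representable. These algebras form a finitely based variety.*

**(c)** *Both axiomatisations extend to $\sqcup$ by adding (7). For finite algebras they extend to $\uparrow$ by adding (8) and (9).*

**(d)** *In all these signatures, a representable algebra with $n$ elements is representable on at most $n^n$ points.*

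### Previous work

Parts (a)–(c) are the main theorem of Hirsch, Jackson and Mikulás [2, Theorem 4.1], with one necessary correction. Its arXiv text omits (9), and the clause on iteration is false without it. That text also uses longer lists of axioms. Section 4 deals with both points. The short list (1)–(5) comes from the journal version of [2], as quoted by McLean [5].

The simplest previous proof known to me is that of [2]. It develops the theory of maximal filters of the algebra, makes these filters into a second algebra, represents the second algebra, and glues the resulting functions together. The preimages needed for range come from Schein's representation theorem [7] and its extension to intersection by Jackson and Stokes [3]. Those theorems use normal forms for zigzag sequences. Further results on antidomain are imported from [4]. Schein's theorem has a categorical generalisation [1], and the later duality [5] takes the theorem of [2] as an input.

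For finite algebras, [2] obtains a base of size at most $n^{n+1}$ when intersection is absent. With intersection, McLean and Mikulás [6] obtain a doubly exponential bound, which also covers signatures without antidomain.

### What is new

The new contribution is the construction in Section 2. It replaces the algebra of filters, the zigzag representation and the gluing by one formula,
$$x^a(s)=x(as).$$
It needs only elementary set theory, including Zorn's lemma. We do not even need to show that the domain elements form a Boolean algebra. The bound (d), which to my knowledge is new in the presence of intersection, requires no further argument.

The shift action of a monoid is classical, and Lemma 3 adapts the usual prime filter argument. Describing a point by a function on the algebra also resembles the "views" of [2, §6]. Those are extracted from Schein's representation, however, and do not preserve intersection. The supplementary facts in Section 3 are known in substance from [2, 3, 4], and are proved here to keep the paper self-contained.

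## 2. The representation

Let $S$ satisfy (1)–(5), and put $E=\{a':a\in S\}$. By (4), every $R(a)$ lies in $E$. By (2),
$$\text{for all }a\in S\text{ and }e\in E\text{ there is }f\in E\text{ with }ae=fa. \tag{$*$}$$

**Lemma 1.**

(i) *Laws (1) and (2) alone imply that $S$ is a monoid with identity $1$ and zero $0$, and that $ab=0$ implies $ab'=a$.*

(ii) *$E$ is a commutative submonoid, and $ee=e=e''$ for all $e\in E$.*

*Proof.* (i) We have $a0=aa'a=(aa)'aa=0$. If $ab=0$, then $ab'=0'a=a$. In particular $a1=a$. Finally, $0b'=(0b)'0=0$, so $0b=0b'b=00=0$.

(ii) Since $a'a=0$, part (i) gives $a'a'=a'$. Let $e\in E$ and $f=b'$. From $ef=(eb)'e$ we get $efe=ef$. Hence
$$e(fe)=e(ef),\qquad e'(fe)=(e'b)'e'e=0=e'(ef),$$
and (3) gives $fe=ef$.

Now $g=ef$ is idempotent and commutes with $R(g)\in E$. Applying (5) to $gg=g1$ gives
$$R(g)=R(g)g=gR(g)=g.$$
So $g\in E$ and $g''=g$. Taking $f=1$ gives $e''=e$. ∎

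### Labellings

In an algebra of functions, a point $p$ determines the map $s\mapsto s(p)$, with an extra value for "undefined". Moving from $p$ to $a(p)$ changes this map to $s\mapsto(as)(p)$. We will use maps of this kind as our points.

Let $K=S$ if $S$ is finite, and let $K$ be the power set of $S$ otherwise. A *labelling* is a map $x\colon S\to K$. Its *kernel* is the equivalence relation $x(s)=x(t)$. Every equivalence relation on $S$ is the kernel of a labelling. Moreover:

> **Relabelling.** If $y$ and $z$ have the same kernel, then $y=\pi\circ z$ for some permutation $\pi$ of $K$.

Indeed, $z(s)\mapsto y(s)$ is a bijection between the two images, and their complements have equal cardinality by the choice of $K$.

Define the *shift* of $x$ by $a$, and the *stabiliser* of $x$, by
$$x^a(s)=x(as),\qquad U(x)=\{e\in E:x^e=x\}.$$
Then $(x^a)^b=x^{ab}$ and $x^1=x$, so $U(x)$ is a submonoid of $E$. Also, $x^a$ is constant if and only if $x^a=x^0$.

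Call $x$ *admissible* if

- **(A)** whenever $x(s)=x(t)$, there is $e\in U(x)$ with $es=et$;
- **(B)** $x^e\in\{x,x^0\}$ for every $e\in E$.

Permuting the labels commutes with shifts and preserves admissibility.

**Lemma 2.** *Let $x$ be admissible.*

(i) *$x(s)=x(t)$ $\iff$ $es=et$ for some $e\in U(x)$ $\iff$ $x^s=x^t$. In particular, $U(x)$ determines the kernel of $x$.*

(ii) *If $x^a=x^0$, then $x^{a'}=x$. Otherwise $x^{a'}=x^0$.*

(iii) *Every shift $x^a$ is admissible.*

*Proof.* (i) The first condition implies the second by (A). The second gives $x^s=x^{es}=x^{et}=x^t$. Evaluating the third at $1$ gives the first.

(ii) If $x^a=x^0$, then $ea=0$ for some $e\in U(x)$. So $ea'=e$, and $x^{a'}=x^{ea'}=x$. If $x^a\ne x^0$, then $x^{a'}\neq x$, because $x^{a'a}=x^0$. Now apply (B).

(iii) Suppose $x^a(s)=x^a(t)$. Then $eas=eat$ for some $e\in U(x)$. Put $r=R(ea)$. By (5), $rs=rt$. By (4),
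$$(x^a)^r=x^{ear}=x^{ea}=x^a.$$
This proves (A). For (B), given $e\in E$, write $ae=fa$ by $(*)$. Then $(x^a)^e=(x^f)^a\in\{x^a,x^0\}$, and $x^0=(x^a)^0$. ∎

**Lemma 3.** *Let $s,t\in S$, and let $F$ be a submonoid of $E$ with $us\ne ut$ for all $u\in F$. Then there is an admissible $x$ with $F\subseteq U(x)$ and $x^s\ne x^t$.*

*Proof.* By Zorn's lemma, extend $F$ to a submonoid $U$ of $E$ that is maximal subject to $us\ne ut$ for all $u\in U$.

For each $e\in E$, either $e\in U$ or $e'\in U$. Otherwise maximality, applied to the submonoids $U\cup eU$ and $U\cup e'U$, gives $u,v\in U$ with $eus=eut$ and $e'vs=e'vt$. Commutativity and (3) then give $uvs=uvt$, a contradiction.

Write $p\sim q$ if $up=uq$ for some $u\in U$. This is an equivalence relation on $S$, since $U$ is a commutative monoid. Let $x$ be a labelling with kernel $\sim$. For $u\in U$ we have $up\sim p$ for all $p$, so $U\subseteq U(x)$. This gives (A). It also gives (B): if $e\in U$ then $x^e=x$, and if $e'\in U$ then $x^e=x^{e'e}=x^0$. Finally, $s\not\sim t$, so $x^s\neq x^t$. ∎

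### The embedding

Let $X$ be the set of nonconstant admissible labellings, and put
$$\theta(a)=\{(x,x^a):x\in X,\ x^a\ne x^0\}.$$
By Lemma 2(iii), this is a partial function on $X$. We check that $\theta$ is a representation.

**Injectivity.** If $s\ne t$, Lemma 3 with $F=\{1\}$ gives an admissible $x$ with $x^s\ne x^t$. Then $x\in X$, and at least one of $x^s,x^t$ differs from $x^0$. So $\theta(s)\ne\theta(t)$.

**Composition.** We have $x^{ab}=(x^a)^b$, and if this labelling is nonconstant, then so is $x^a$.

**Antidomain.** This is Lemma 2(ii).

**Range.** By (B), $\theta(R(a))$ is a restriction of the identity. It fixes every point in the image of $\theta(a)$, since $aR(a)=a$.

Conversely, let $y\in X$ satisfy $y^{R(a)}=y$. We must find a preimage of $y$. Put
$$F=\{u\in E: ua=av\text{ for some }v\in U(y)\}.$$
This is a submonoid, since $u_1a=av_1$ and $u_2a=av_2$ give $u_1u_2a=av_1v_2$.

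We claim that $ua\neq0$ for all $u\in F$. Otherwise $av=a0$ for some $v\in U(y)$. Then (5) gives $R(a)v=0$, so $y=y^{R(a)v}=y^0$ is constant, a contradiction.

Lemma 3, with $(s,t)=(a,0)$, therefore gives $x\in X$ such that $F\subseteq U(x)$ and $z=x^a\in X$. We show that $U(z)=U(y)$. Let $v\in E$.

- If $v\in U(y)$, write $av=ua$ by $(*)$. Then $u\in F$, so $z^v=x^{ua}=z$.
- If $v\notin U(y)$, then $v'\in U(y)$ by (B) and Lemma 2(ii). By the first case, $z^v=z^{v'v}=z^0\ne z$.

By Lemma 2(i), $y$ and $z$ have the same kernel. Relabelling gives a permutation $\pi$ of $K$ with
$$y=\pi\circ z=(\pi\circ x)^a.$$
Thus $\pi\circ x\in X$ is the required preimage.

**Intersection.** Suppose that $S$ also satisfies (6). With $f=(a\wedge b)''$ we have $a\wedge b=fa=fb$, so $\theta(a\wedge b)\subseteq\theta(a)\cap\theta(b)$. Conversely, if $x\in X$ and $x^a=x^b$, choose $e\in U(x)$ with $ea=eb$. Then $e(a\wedge b)=ea\wedge eb=ea$, so $x^{a\wedge b}=x^a$.

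This proves the axiomatisations in (a) and (b). The assertion about reducts follows, because representability of the first reduct gives (1)–(3) and (6), and representability of the second gives (4) and (5).

If $|S|=n$, then $|X|\le|K^S|=n^n$. The next section keeps the same representation for $\sqcup$ and $\uparrow$, so this will also prove (d).

## 3. The remaining assertions

### Preferential union and iteration

Identify $S$ with $\theta(S)$. The laws (7) say precisely that $a\sqcup b$ agrees with $a$ on $\operatorname{dom}a$ and with $b$ elsewhere.

Now let $S$ be finite and satisfy (8) and (9). Let $g$ be the function representing the element $a^\uparrow$. The two equations in (8) say that $g(p)=p$ for $p\notin\operatorname{dom}a$, and that $g(p)=g(a(p))$ for $p\in\operatorname{dom}a$, with either side defined when the other is. By induction, $g$ is correct at every point from which iteration of $a$ terminates.

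The remaining points form the set $W=\bigcap_{m\geq1}\operatorname{dom}(a^m)$. These domains decrease and $S$ is finite, so $W=\operatorname{dom}b$ for some power $b$ of $a$. Since $a$ maps $W$ into $W$, the implication in (8) shows that every value of $g$ on $W$ lies in $W\subseteq\operatorname{dom}a$. By (9), no value of $g$ lies in $\operatorname{dom}a$. So $g$ is undefined on $W$, as required. This proves (c) and (d).

### With intersection, the class is a variety

Write $b-c=(b\wedge c)'b$, which for functions is set difference. The following identities hold for partial functions:
$$(b-c)'(c-b)'b=(b-c)'(c-b)'c,\qquad (a'd)'(a''d)'d=0,\qquad R(ad')d=0. \tag{10}$$
We show that they can replace the implications (3) and (5).

Assume (1), (2), (6) and (10), so that Lemma 1(i) is available. Then
$$ab=ac\iff a(b-c)=a(c-b)=0. \tag{11}$$
Indeed, if $ab=ac$, then $a(b-c)=(ab\wedge ac)'ab=(ab)'ab=0$, and likewise $a(c-b)=0$. Conversely, the right side of (11) gives $a(b-c)'(c-b)'=a$, and the first identity in (10) then gives $ab=ac$.

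By (11), laws (3) and (5) follow from the two implications
$$a'd=a''d=0\ \Longrightarrow\ d=0,\qquad\qquad ad=0\ \Longrightarrow\ R(a)d=0,$$
applied to $d=b-c$ and $d=c-b$. The first is immediate from the second identity in (10). The second follows from the third identity, since $ad=0$ implies $ad'=a$.

Thus (1), (2), (4), (6) and (10) form a finite equational basis. This completes (b).

### Without intersection, it is not

On $\{1,2,3\}\times\mathbb Z_2$, consider all partial functions
$$(i,k)\longmapsto(f(i),\,k+\varepsilon(i)),$$
where $f$ is a partial function on $\{1,2,3\}$ with $f(i)\ge i$, and $\varepsilon\colon\operatorname{dom}f\to\mathbb Z_2$. They are closed under composition, antidomain and range.

Identify two such functions if they have the same $f$ and the same $\varepsilon$, ignoring $\varepsilon(1)$ when $f(1)=3$. This is a congruence: antidomain and range depend only on $f$, and a composite that uses a step from level $1$ to level $3$ must itself go from level $1$ to level $3$. Now take
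$$a\colon(1,k)\mapsto(2,k),\qquad b\colon(2,k)\mapsto(3,k),\qquad c\colon(2,k)\mapsto(3,k+1).$$
Then $ab$ and $ac$ are identified, but $R(a)b=b$ and $R(a)c=c$ are not. The quotient violates (5), so the representable algebras are not closed under homomorphic images. This completes (a), and the proof of the Theorem. ∎

## 4. Comparison with the original statement

Roman numerals refer to the arXiv text of [2].

**The longer axiom lists.** The list in [2, Theorem 4.1(1)] contains our (1), (2), (4) and (5), as associativity, (X), (XII), (XIV), (XIX), (XXIV) and (XXV). It states our (3) in the form (XV):
$$eb=ec\ \text{ and }\ e'b=e'c\ \Longrightarrow\ b=c,\qquad\text{for elements }e\text{ with }e''=e.$$
It also assumes $a'b'=b'a'$, which is (XIII). The proof of Lemma 1 uses (3) only to obtain this commutativity. So $e''=e$ holds for every $e=a'$ under the axioms of [2], and (XV) gives (3). The list with intersection also contains (6).

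Both lists are valid for partial functions and imply ours, so the Theorem proves the characterisations exactly as stated there. It also shows that the "antirange" law (XXVI) can be dropped, including from the statement about reducts. The laws for $\sqcup$ in [2] are our (7).

**The correction for iteration.** The arXiv text adds only (XXIX) and (XXX), which are our (8). Take the algebra $\{0,1\}$ of all partial functions on one point, and define $0^\uparrow=1^\uparrow=1$. All of (8) holds. But in any representation, the maximal iterate of the identity is empty, which would force $1=0$. So (8) alone is insufficient, and (9) cannot be omitted from (c).
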